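# Néron models of formal groups with infinite monodromy

Claude

*Autonomous unpublished manuscript*

## Introduction

**Motivation**

Chai's base change conductor $c(A)$ of a semi-abelian variety over a local field compares the Lie algebra of its Néron model with that of its stable Néron model, cf. [Ch1]. Chai, Yu and de Shalit computed it for tori [CY]. Following a strategy of Chai, Kappen [Ka] treated potentially multiplicative reduction by passing to formal groups. He showed that a twist of $\hat{\mathbb G}_m^d$ by a Galois representation with finite image is an analytic group having a Néron model of formally finite type. Chai and Kappen [CK] extended the resulting formula to potentially ordinary reduction. In all of this work, inertia acts through a finite group.

In equal characteristic $p$, this leaves out most formal tori. For example, the formal group of an ordinary elliptic curve with supersingular reduction is a formal torus with infinite monodromy. Every continuous $p$-adic Galois representation defines a formal torus, but descent along an infinite extension produces only formal power series. One must therefore first decide which of these groups come from analytic groups at all.

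In this paper we answer that question and construct the Néron models of the resulting groups. We do so not only for tori but, up to isogeny, for all formal groups with a single positive slope.

**Pure formal groups**

Let $k$ be a perfect field of characteristic $p$, let $R=k[[t]]$ and $K=k((t))$, and let $\Gamma=\mathrm{Gal}(K^s/K)$, with upper ramification groups $\Gamma^u$. Formal groups are smooth, commutative and of finite positive dimension.

A formal $K$-group $G$ is *convergent* if, in some system of coordinates, its group law has a positive radius of convergence. After rescaling, this means that $G$ has a *model*, that is, a formal group $\mathfrak G=\mathrm{Spf}\,R[[X_1,\dots,X_d]]$ together with an isomorphism $\mathfrak G\hat\otimes_RK\cong G$. A model $\mathfrak N$ is a *Néron model* if, for every model $\mathfrak G$, the identity of $G$ extends to a morphism $\mathfrak G\to\mathfrak N$.

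Let $1\le a\le b$ be integers and let $q=p^b$. We assume throughout that $\mathbb F_q\subseteq k$. We call $G$ *pure of type $(a,b)$* if the kernel of $[p^a]$ equals the kernel of the $q$-Frobenius. The formal tori are the groups of type $(1,1)$, and a one-dimensional group of height $h$ has type $(1,h)$. Every isoclinic formal group of finite height is isogenous to a pure one, cf. [OZ] 2.1.

A pure group is the twist of a formal group $H$ over $\mathbb F_q$ by a *monodromy representation*
$$\rho\colon\Gamma\to\mathcal O^\times,\qquad \mathcal O=\mathrm{End}(H).$$
For a torus, $\rho$ is the action on the cocharacter group. Let $s_n(\rho)$ be the least $s\ge0$ such that $\rho(\Gamma^u)\subseteq1+p^{n+1}\mathcal O$ for all $u>s$. Our main result is the following.

**5.1 Theorem.** *For a pure formal $K$-group $G$ of type $(a,b)$, the following are equivalent:*

(i) *$G$ is convergent.*

(ii) *$G$ has a Néron model.*

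(iii) *$s_n(\rho)=O(p^{bn/a})$ as $n\to\infty$.*

*Moreover, every homomorphism between convergent groups of type $(a,b)$ extends to their Néron models, and hence converges.*

Germs of analytic tori are thus equivalent to continuous $\mathbb Z_p[\Gamma]$-lattices with $s_n=O(p^n)$. We also obtain the local classification of one-dimensional analytic groups, cf. Corollary 5.2.

For tori with $\rho\equiv1 \bmod p$, the criterion has an exact form. The open polydisc of radius $|t|^r$ in $\hat{\mathbb G}_m^d$ descends to a polydisc over $K$ if and only if $s_n\le(p^{n+1}-p)r$ for all $n$, cf. Theorem 5.3.

Finally, let $A$ be an ordinary abelian $K$-variety with arbitrary reduction. Under a condition on separable $p$-torsion, which can always be achieved by an isogeny, the formal group of its Néron model is the Néron model of its formal torus. Consequently $c(A)$ is determined by the Galois action on the character group, cf. Theorem 6.2.

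We do not treat mixed characteristic or groups with several slopes. Nor do we obtain a closed formula for the conductor itself. Unlike in the case of finite monodromy, it is not an isogeny invariant, cf. Example 5.4.

**Earlier work**

The ramification of one-dimensional $p$-divisible groups over $R$ was studied by Igusa (cf. [KM] 12.9), Gross [Gr] and Chai [Ch2]. Kramer-Miller [Kr2] bounded the breaks of characters coming from overconvergent $F$-isocrystals. These results are precursors of the implication (i)$\Rightarrow$(iii).

The closest work is [Kr1]. There, for finite $k$, the condition $s_n=O(p^{rn})$ is shown to be equivalent to logarithmic decay of the associated $(\varphi,\nabla)$-module. The periods used there are Witt vectors whose Teichmüller digits may be unbounded. To prove (iii)$\Rightarrow$(i), we construct periods with *bounded* digits of controlled inseparability, cf. Proposition 4.1. Our proofs do not use [Kr1].

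## 1. Complements on formal groups

Let $v$ be the valuation on $\bar K$ with $v(t)=1$, and let $R^s$ be the valuation ring of $K^s$. All tuples of power series have zero constant term. For a vector, matrix or tuple of series $f$, let $v(f)$ be the infimum of the valuations of its coefficients. We call $f$ *integral* if these coefficients lie in $R^s$. We write $df$ for the linear part of $f$, $f^{(q)}$ for the result of raising its coefficients to the $q$-th power, and $X^q=(X_1^q,\dots,X_d^q)$.

Let $J_N$ be the algebraic group of invertible $d$-tuples under composition, modulo terms of degree $>N$. It is a successive extension of $\mathrm{GL}_d$ by vector groups.

Let $G$ be pure of type $(a,b)$ and of dimension $d$. In any system of coordinates, $[p^a]_G(X)=\psi(X^q)$ with $\psi$ invertible.

**1.1 Lemma.**

(i) *There exist a formal group law $H$ over $\mathbb F_q$ with $[p^a]_H=X^q$ and an isomorphism $\phi\colon G\to H$ over $K^s$. It satisfies*
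$$\phi^{(q)}=\phi\circ\psi.\tag{1}$$
*Every homomorphism between two such laws is defined over $\mathbb F_q$.*

(ii) *An endomorphism of $H$ without terms of degree $\le q^m/p$ lies in $p^{am}\mathcal O$.*

(iii) *In the coordinates of a model of $G$, the tuple $\phi$ is integral.*

*Proof.* By Lang's theorem, (1) has a finite nonempty set of solutions in each $J_N(K^s)$. Passing to the inverse limit, we get a solution $\phi$. Let $H$ be the law obtained by transport along $\phi$. Then (1) is equivalent to $[p^a]_H=X^q$. A tuple commuting with $X^q$ has coefficients in $\mathbb F_q$. This applies to the law $H$ and to homomorphisms, which proves (i).

A homomorphism with zero linear part factors through Frobenius. By induction, an endomorphism as in (ii) therefore factors through $X^{q^m}=[p^{am}]_H$.

In (iii), $\psi$ is integral. If $w$ is the least valuation of a coefficient of $\phi$ of degree $\le N$, then (1) gives $qw\ge w$. Hence $w\ge0$. $\square$

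We fix $H$ and $\phi$. Since $H$ has finite height, $\mathcal O$ is a finite free $\mathbb Z_p$-algebra. The monodromy representation is
$$\rho(\sigma)=\phi\circ\sigma(\phi)^{-1}\in\mathcal O^\times ,$$
and it is continuous by (ii). Conversely, Hilbert's Theorem 90 for the groups $J_N$ shows that every continuous $\rho$ arises in this way. So the $K$-forms of $H$ correspond to the conjugacy classes of continuous homomorphisms $\Gamma\to\mathcal O^\times$. For tori we take $H=\hat{\mathbb G}_m^d$.

**1.2 Lemma.** *Let $f$ be an integral $d$-tuple with $df$ invertible over $K^s$. Let $0\ne\delta\in R^s$ be such that $\delta(df)^{-1}$ is integral. Then $\delta^{-1}f^{-1}(\delta^2X)$ is integral.*

*Proof.* Let us write $f=df+f_{\ge2}$. The equation $f(\delta Y)=\delta^2X$ reads
$$Y+\delta(df)^{-1}\,\delta^{-2}f_{\ge2}(\delta Y)=\delta(df)^{-1}X .$$
The left side is integral with linear part $Y$, so it has an integral inverse. $\square$

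We use the following facts from Cartier theory, cf. [Ha] and [Zi]. Over an $\mathbb F_p$-algebra $B$, the group of curves of a formal group carries continuous operators $V_n$ and $F_n$, with
$$V_n\gamma(z)=\gamma(z^n),\qquad F_mV_n=g\,V_{n/g}F_{m/g}\quad\text{for } g=\gcd(m,n).$$
The operator $\varepsilon=\prod_{\ell\ne p}(1-\ell^{-1}V_\ell F_\ell)$, the product being over primes, projects onto the $p$-typical curves. A $p$-typical curve vanishing to order $\ge p^j$ is a series in $z^{p^j}$. The $p$-typical curves form a $W(B)$-module, with $[c]\gamma(z)=\gamma(cz)$. All of this is functorial in $B$ and in the formal group.

**1.3 Lemma.** *Let $n\ge1$. To a curve $y=cz^n+\cdots$ one can attach a curve $y^\flat=cz+\cdots$, functorially in the base ring and in the formal group.*

*Proof.* Let us write $n=p^jm$ with $p\nmid m$, and $y=\sum_{l\ge n}V_l\gamma_l$ with $\gamma_n=cz$. By the relations above, the $p$-typical curve $m^{-1}\varepsilon F_my$ has the form $cz^{p^j}+\cdots$. Hence it equals $y^\flat(z^{p^j})$ for a unique curve $y^\flat$. $\square$

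## 2. Néron models of pure formal groups

**2.1 Definition.** *Let $\mathcal C_m$ be the set of pointed morphisms $f\colon\mathrm{Spf}\,K[[z_1,\dots,z_m]]\to G$ such that $\phi\circ f$ is integral. We put*
$$\mathfrak n=\{df\,;\,f\in\mathcal C_1\}\subseteq\mathrm{Lie}\,G .$$

The $\mathcal C_m$ are groups, and they are stable under substitution of power series over $R$. Thus $\mathfrak n$ is an $R$-module. It is finitely generated because $d\phi(\mathfrak n)\subseteq(R^s)^d$.

**2.2 Proposition.** *The group $G$ has a model if and only if $\mathfrak n$ has rank $d$. In this case it has a Néron model $\mathfrak N$, and $\mathcal C_m$ is the group of pointed morphisms $\mathrm{Spf}\,R[[z_1,\dots,z_m]]\to\mathfrak N$. In particular, $\mathrm{Lie}\,\mathfrak N=\mathfrak n$.*

*Proof.* By Lemma 1.1 (iii), the coordinates of a model define an invertible element of $\mathcal C_d$. So $\mathfrak n$ has rank $d$ if a model exists.

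Conversely, let $f_1,\dots,f_d\in\mathcal C_1$ be such that the $df_i$ form a basis of $\mathfrak n$. Then
$$\theta(z)=f_1(z_1)+_G\cdots+_Gf_d(z_d)$$
is an invertible element of $\mathcal C_d$. We claim that $g=\theta^{-1}\circ f$ has coefficients in $R$ for every $f\in\mathcal C_m$.

Suppose that this fails. We order the monomials by degree and then lexicographically. Let $cz^I$ be the first term of $g$ with $c\notin R^d$, and let $g_0$ be the sum of the preceding terms. Then $y=f-_G\theta\circ g_0$ lies in $\mathcal C_m$, and its first term is $d\theta(c)z^I$.

There are positive integers $w_1,\dots,w_m$ with $w\cdot I<w\cdot J$ for all monomials $z^J$ following $z^I$. Indeed, one first arranges this in degree $|I|$ and then adds a large constant to all $w_i$. The curve $y(z^{w_1},\dots,z^{w_m})$ lies in $\mathcal C_1$ and has leading coefficient $d\theta(c)$. By functoriality, the operation of Lemma 1.3 preserves $\mathcal C_1$. Hence $d\theta(c)\in\mathfrak n=d\theta(R^d)$, a contradiction.

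Applying the claim to $\theta(z)+_G\theta(z')$, we see that the coordinates $\theta$ define a model $\mathfrak N$ with the stated mapping property. By Lemma 1.1 (iii), every model maps to $\mathfrak N$. $\square$

**2.3 Corollary.** *Every homomorphism $h\colon G\to G'$ between convergent groups of type $(a,b)$ extends to their Néron models. It converges in all coordinates in which the two group laws converge.*

*Proof.* By Lemma 1.1 (i), $\phi'\circ h\circ\phi^{-1}$ has coefficients in $\mathbb F_q$. So $h$ preserves the groups $\mathcal C_m$, and it extends by Proposition 2.2. Convergent coordinates define a model after rescaling. The morphism from this model to the Néron model has a convergent inverse by Lemma 1.2. $\square$

**2.4 Definition.** *Let $G$ be convergent, and let $\phi$ be written in coordinates of $\mathfrak N$. The* conductor *and the* largest elementary divisor *of $G$ are*
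$$c(G)=v(\det d\phi),\qquad c_{\max}(G)=-v\big((d\phi)^{-1}\big).$$

We have $c_{\max}(G)\le c(G)\le d\cdot c_{\max}(G)$.

Suppose that $G$ is a torus and that $\rho$ has finite image. Then $\mathcal C_m$ consists of the pointed morphisms from the semi-affinoid open polydisc to the strongly concordant group of [Ka]. So $\mathfrak N$ is the completion at the origin of Kappen's formal Néron model, and $c(G)$ is its base change conductor.

## 3. Ramification of convergent groups

For $\epsilon\in K^s$ with $v(\epsilon)>0$, let $\iota_\epsilon\colon K\to K(\epsilon)$ be the continuous $k$-homomorphism sending $t$ to $t(1+\epsilon)$. It satisfies
$$v(\iota_\epsilon(c)-c)\ge v(c)+v(\epsilon)\qquad(c\in K).\tag{2}$$

The next lemma is a variant of Fontaine's property $(P_m)$, cf. [Fo] 1.5. The use of tame extensions follows [Yo].

**3.1 Lemma.** *Let $L/K$ be finite Galois, and let $u_0\ge0$. Suppose that for every finite separable extension $E/L$ and every $\epsilon\in E$ with $v(\epsilon)>u_0$, the map $\iota_\epsilon$ extends to a homomorphism $L\to E$. Then $\Gamma^u$ acts trivially on $L$ for all $u>u_0$.*

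*Proof.* Let $I$ be the inertia group of $L/K$, of order $e$. Let us write $L=k_1((\pi))$ and $t=f(\pi)$ with $f\in k_1[[X]]$. By Weierstrass preparation, $f(X)-t$ is a unit multiple of $\prod_{\sigma\in I}(X-\sigma\pi)$ in $k_1[[t,X]]$.

Suppose that the largest upper break $s$ of $L/K$ exceeds $u_0$. Then the last nontrivial ramification group $P$ is a $p$-group. We put
$$S(y)=\sum_{\sigma\in I}\min\{y,v(\sigma\pi-\pi)\},\qquad y_0=\max_{1\ne\sigma\in I}v(\sigma\pi-\pi).$$
The function $S$ is strictly increasing, and it has slope $|P|$ just to the left of $y_0$. By [Se] IV §3 Lemma 3, $S(y_0)=1+s$. In particular, $y_0$ and $s$ lie in $\frac1e\mathbb Z$.

Let $m$ be large and prime to $p$, and let $E=L(\pi^{1/m})$. We choose $\epsilon\in E$ with $v(\epsilon)=s-\frac1{em}>u_0$. An extension $L\to E$ of $\iota_\epsilon$ is isometric, and after composing it with an element of $\mathrm{Gal}(L/K)$ we may assume that it is $k_1$-linear. The image $\pi'$ of $\pi$ then satisfies $f(\pi')-t=t\epsilon$. With $y=\max_\sigma v(\pi'-\sigma\pi)$, we obtain
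$$1+v(\epsilon)=\sum_{\sigma\in I}v(\pi'-\sigma\pi)=S(y).$$
Hence $y=y_0-\frac1{|P|em}$. This does not lie in $v(E^\times)=\frac1{em}\mathbb Z$, a contradiction. $\square$

**3.2 Proposition.** *Let us fix coordinates on $G$. Let $L_N/K$ be the Galois extension generated by the coefficients of $\phi$ of degree $\le N$.*

(i) *If the coordinates belong to a model and $c=-v((d\phi)^{-1})$, then $\Gamma^u$ acts trivially on $L_N$ for $u>2qNc$.*

(ii) *If $\phi=t^r\phi_1$, where $r\in\mathbb Z_{\ge0}$ and where $\phi_1$ and $\phi_1^{-1}$ are integral, then the same holds for $u>q(N-1)r$.*

*Proof.* We apply Lemma 3.1. Let $E\supseteq L_N$, and let $\epsilon\in E$ have valuation exceeding the stated bound. Let $\psi^\iota$ be the image of $\psi$ under $\iota=\iota_\epsilon$, and let
$$\beta=\phi\circ\psi^\iota\circ(\phi^{(q)})^{-1}.$$
By (1),
$$\beta-X=(\phi\circ\psi^\iota-\phi\circ\psi)\circ(\phi^{(q)})^{-1}.$$

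In case (i), the difference in parentheses has valuation $\ge v(\epsilon)$ by (2). By Lemma 1.2, the coefficients of $\beta-X$ in degree $n$ then have valuation $\ge v(\epsilon)-2qnc$.

In case (ii), $\psi=\phi_1^{-1}\circ(t^{(q-1)r}\phi_1^{(q)})$ has valuation $\ge(q-1)r$. So the difference has valuation $\ge qr+v(\epsilon)$, and the coefficients of $\beta-X$ in degree $n$ have valuation $\ge v(\epsilon)-q(n-1)r$.

In both cases, the class of $\beta$ in $J_N(E)$ is congruent to $X$ modulo the maximal ideal. Therefore
$$U=\lim_{j\to\infty}\big(\beta\circ\beta^{(q)}\circ\cdots\circ\beta^{(q^j)}\big)^{-1}$$
exists in $J_N(E)$, and $U^{(q)}=U\circ\beta$. It follows that $U\circ\phi\in J_N(E)$ solves the equation $Y^{(q)}=Y\circ\psi^\iota$.

Let $\bar\iota\colon L_N\to\bar K$ extend $\iota$. Then $\bar\iota(\phi)$ solves the same equation. Two solutions differ by an element of $J_N(\mathbb F_q)$, so $\bar\iota(L_N)\subseteq E$. $\square$

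**3.3 Corollary.** *If $G$ is convergent, then $s_{am-1}(\rho)\le2p^{-1}q^{m+1}c_{\max}(G)$ for all $m\ge1$.*

*Proof.* We apply Proposition 3.2 (i) to the Néron model with $N=q^m/p$, and we use Lemma 1.1 (ii). $\square$

## 4. Bounded periods

For $j\ge0$ we put
$$n_j=j+(b-a)\lfloor j/a\rfloor,\qquad Q_j=p^{n_j}.$$
Then $Q_j\ge p^j$ and $Q_{i+j}\ge Q_iQ_j$, and $Q_j/p^{bj/a}$ is bounded above and below by positive constants. Moreover, $[p^j]_H$ is a series in $X^{Q_j}$.

Let $e_1=1,e_2,\dots,e_\mu$ be a $\mathbb Z_p$-basis of $\mathcal O$, and let
$$\mathcal A=W(\bar K)\otimes_{\mathbb Z_p}\mathcal O .$$
The group $\Gamma$ and the Witt vector Frobenius $\mathrm{Fr}$ act on $\mathcal A$ through the first factor. For $c\in\bar K^\mu$ we write $[c]=\sum_\nu[c_\nu]e_\nu$. Powers of vectors are taken componentwise. Every $y\in\mathcal A$ has a unique expansion $y=\sum_jp^j[y_j]$, and we call the $y_j\in\bar K^\mu$ its *digits*.

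We will use the following remark repeatedly. Let $(w_j)$ be a non-increasing sequence of real numbers, and let $K_j\subseteq\bar K$ be fields with $K_j^{1/p}\subseteq K_{j+1}$. Then the conditions
$$y_j\in K_j^\mu,\qquad v(y_j)\ge w_j$$
define a closed $\mathcal O$-sub-bimodule of $\mathcal A$. It is topologically generated by the $p^j[c]$ with $c\in K_j$ and $v(c)\ge w_j$. The same holds with strict inequalities. Indeed,
$$[c]+[c']=\sum_lp^l\big[P_l(c,c')^{1/p^l}\big],$$
where $P_l$ is homogeneous of degree $p^l$ over $\mathbb F_p$.

For $r\ge0$, let $\mathcal B(r)$ be the module defined by
$$K_j=(K^s)^{1/Q_j},\qquad w_j=-r(1-Q_j^{-1}).$$

**4.1 Proposition.** *Let $\rho\colon\Gamma\to1+p\mathcal O$ be a continuous homomorphism with*
$$s_n(\rho)\le pr(Q_n-1)\qquad\text{for all }n\ge1 .$$
*Then there exists $x\in\mathcal B(r)$ with $x\equiv1\bmod p$ and $\sigma(x)=\rho(\sigma)^{-1}x$ for all $\sigma\in\Gamma$.*

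We obtain $x$ from an equation modelled on the structure equations of Cartier theory. For a sequence $\lambda=(\lambda_i)_{i\ge1}$ in $\bar K^\mu$, let
$$\Theta_\lambda(y)=\sum_{i\ge1}p^i\,\mathrm{Fr}^{-n_i}\big(y[\lambda_i]\big).$$
This operator is left $\mathcal O$-linear. We consider the equation
$$\mathrm{Fr}(x)-x=\Theta_\lambda(x),\qquad x\equiv1\bmod p.\tag{$E_\lambda$}$$

Let $n\ge1$, and let $x^\circ=\sum_{j<n}p^j[x_j]$ be a solution modulo $p^n$. Then
$$D=\Theta_\lambda(x^\circ)+x^\circ-\mathrm{Fr}(x^\circ)$$
is divisible by $p^n$. The element $x^\circ+p^n[x_n]$ is a solution modulo $p^{n+1}$ if and only if
$$x_n^p-x_n=D_n.\tag{3}$$

So there are exactly $p^{\mu n}$ solutions modulo $p^{n+1}$. The group
$$U_n=(1+p\mathcal O)/(1+p^{n+1}\mathcal O)$$
has the same order and acts freely on them from the left. Hence it acts simply transitively.

We call $\lambda$ *admissible* if $\lambda_i\in K^\mu$ and $v(\lambda_i)\ge-pr(Q_i-1)$ for all $i$. In that case $\Gamma$ permutes the solutions. A solution $x$ modulo $p^{n+1}$ then defines a homomorphism $\rho_x\colon\Gamma\to U_n$ by $\sigma(x)=\rho_x(\sigma)^{-1}x$.

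**4.2 Lemma.** *If $\lambda$ is admissible, every solution $\sum_{j\le n}p^j[x_j]$ of $(E_\lambda)$ modulo $p^{n+1}$ lies in $\mathcal B(r)$.*

*Proof.* The operator $\Theta_\lambda$ sends a generator $p^l[c]$ of $\mathcal B(r)$ to $\sum_ip^{i+l}[(c\lambda_i)^{1/Q_i}]$. The vector $(c\lambda_i)^{1/Q_i}$ has entries in $K_{i+l}$, and its valuation is at least
$$-\frac{pr(1-Q_l^{-1})+pr(Q_i-1)}{Q_i}=-pr\Big(1-\frac1{Q_iQ_l}\Big)\ge-pr(1-Q_{i+l}^{-1}).$$
Thus $\Theta_\lambda$ maps $\mathcal B(r)$ into $\mathcal B(pr)$. So do $\mathrm{Fr}$ and the identity.

By induction $x^\circ\in\mathcal B(r)$, and so $D\in\mathcal B(pr)$. The field $K_n$ is separably closed. Hence the roots of (3) lie in $K_n^\mu$, and they have valuation $\ge-r(1-Q_n^{-1})$. $\square$

The next lemma gives precisely the bound assumed in Proposition 4.1. This is what will allow the induction to continue.

**4.3 Lemma.** *Let $\lambda$ be admissible, and let $x$ solve $(E_\lambda)$ modulo $p^{n+1}$. Then $\rho_x$ is trivial on $\Gamma^u$ for $u>pr(Q_n-1)$.*

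*Proof.* By Lemma 4.2, the fixed field $L$ of $\ker\rho_x$ is generated over $K$ by the entries of the $x_j^{Q_j}$, $j\le n$. We apply Lemma 3.1. Let $E\supseteq L$, let $\epsilon\in E$ with $v(\epsilon)>pr(Q_n-1)$, and let $\lambda'=\iota_\epsilon(\lambda)$.

Let $E_\infty$ be the perfect closure of $E$. We work in $(W(E_\infty)\otimes\mathcal O)/p^{n+1}$. Let $\mathcal I$ be the submodule defined by
$$v(y_j)>u_j:=pr\,(Q_n/Q_j-1),\qquad0\le j\le n .$$
Since all $u_j\ge0$, it is stable under $\mathrm{Fr}$. It is also stable under $\Theta_{\lambda'}$. Indeed, if $v(c)>u_l$ and $i+l\le n$, then
$$v\big((c\lambda'_i)^{1/Q_i}\big)>pr\Big(\frac{Q_n}{Q_iQ_l}-1\Big)\ge u_{i+l}.$$

Let us show that $\Delta=\Theta_{\lambda'}(x)-\Theta_\lambda(x)$ lies in $\mathcal I$. By (2), the map $\iota_\epsilon$ multiplies each entry $\alpha$ of $\lambda_i$ by some $1+\eta$ with $v(\eta)\ge v(\epsilon)$. The Witt components of $[1+\eta]-1$ lie in $\eta\,\mathbb F_p[\eta]$. Therefore
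$$[1+\eta]-1=\sum_{h\ge0}p^h[\eta_h],\qquad v(\eta_h)\ge v(\epsilon)/p^h .$$
So $\Delta$ is an $\mathcal O$-linear combination of terms $p^{i+l+h}[(c\alpha\eta_h)^{1/Q_i}]$, where $c$ is an entry of $x_l$ and $i+l+h\le n$. By Lemma 4.2, $v(c)\ge-pr(1-Q_l^{-1})$. It follows that
$$v\big((c\alpha\eta_h)^{1/Q_i}\big)>\frac{pr}{Q_i}\Big(\frac1{Q_l}-Q_i+\frac{Q_n-1}{p^h}\Big)\ge pr\Big(\frac{Q_n}{Q_iQ_lp^h}-1\Big)\ge u_{i+l+h}.$$
Hence $\Delta\in\mathcal I$.

For $y\equiv0\bmod p$, the element $x+y$ solves $(E_{\lambda'})$ if and only if
$$\mathrm{Fr}(y)-y=\Theta_{\lambda'}(y)+\Delta .$$
We solve this in $\mathcal I$ digit by digit, starting with $y_0=0$. By what we have shown, the $j$-th step is an equation $y_j^p-y_j=D'_j$ over $E_\infty$ with $v(D'_j)>u_j\ge0$. By Hensel's lemma it has a solution over $E_\infty$ with $v(y_j)>u_j$.

Thus one solution of $(E_{\lambda'})$ modulo $p^{n+1}$ has digits in $E_\infty^\mu$. Since $U_n$ acts transitively, all solutions do.

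Let $\bar\iota\colon\bar K\to\bar K$ extend $\iota_\epsilon$. Then $\bar\iota(x)$ is such a solution, so $\bar\iota(L)\subseteq E_\infty$. As $\bar\iota(L)$ is separable over $\iota_\epsilon(K)\subseteq E$, we conclude that $\bar\iota(L)\subseteq E$. $\square$

*Proof of Proposition 4.1.* We choose $\lambda_n$ and $x_n$ by induction on $n\ge1$. Suppose that $\lambda_1,\dots,\lambda_{n-1}$ and a solution $x^\circ$ modulo $p^n$ have been chosen, with $\sigma(x^\circ)\equiv\rho(\sigma)^{-1}x^\circ\bmod p^n$.

We provisionally put $\lambda_i=0$ for $i\ge n$, and we lift $x^\circ$ to a solution $\tilde x$ modulo $p^{n+1}$. The kernel of $U_n\to U_{n-1}$ is central. So the equation
$$\rho(\sigma)^{-1}=(1+p^n\chi(\sigma))\,\rho_{\tilde x}(\sigma)^{-1}\qquad\text{in }U_n$$
defines a continuous homomorphism $\chi\colon\Gamma\to\mathcal O/p=\mathbb F_p^\mu$. By our hypothesis and by Lemma 4.3, $\chi$ is trivial on $\Gamma^u$ for $u>pr(Q_n-1)$.

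Since $k$ is perfect, an Artin–Schreier character has a representative which either is integral or has pole order equal to its break. Hence there are $\lambda_n\in K^\mu$ and $\xi\in(K^s)^\mu$ with
$$v(\lambda_n)\ge-pr(Q_n-1),\qquad\xi^p-\xi=\lambda_n,\qquad\sigma(\xi)-\xi=\chi(\sigma).$$

Replacing $0$ by this $\lambda_n$ adds $\lambda_n^{1/Q_n}$ to the right side of (3). Therefore $x=\tilde x+p^n[\xi^{1/Q_n}]$ solves the new equation modulo $p^{n+1}$. Moreover,
$$\sigma(x)\equiv\rho_{\tilde x}(\sigma)^{-1}x+p^n\chi(\sigma)\equiv\rho(\sigma)^{-1}x\mod p^{n+1}.$$

This completes the induction. The limit lies in $\mathcal B(r)$ by Lemma 4.2. $\square$

**4.4 Corollary.** *Suppose that the monodromy of $G$ satisfies the hypotheses of Proposition 4.1 for an integer $r$. Then $G$ has coordinates in which $\phi=t^r\phi_1$, where $\phi_1$ is integral and $d\phi_1=1$.*

*Proof.* The $p$-typical curves of $H$ over $\bar K$ form an $\mathcal A$-module, compatibly with the action of $\Gamma$. Let $\gamma_1,\dots,\gamma_d$ be $p$-typical curves over $\mathbb F_q$ whose derivatives are the standard basis vectors. For $x$ as in Proposition 4.1, we have the following sum in $H$:
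$$(x\gamma_l)(t^rz)=\sum_{j,\nu}\big([p^j]_H\circ e_\nu\circ\gamma_l\big)(x_{j\nu}t^rz).$$

The summand with index $(j,\nu)$ is a series over $\mathbb F_q$ in $(x_{j\nu}t^r)^{Q_j}z^{Q_j}$. Since $x\in\mathcal B(r)$, the element $(x_{j\nu}t^r)^{Q_j}$ lies in $K^s$ and has valuation $\ge r$. Only $j=0$ contributes to the linear term.

Hence
$$\Phi(z)=(x\gamma_1)(t^rz_1)+_H\cdots+_H(x\gamma_d)(t^rz_d)$$
has coefficients in $t^rR^s$, and $d\Phi=t^r$. It satisfies $\sigma(\Phi)=\rho(\sigma)^{-1}\circ\Phi$. So $\phi^{-1}\circ\Phi$ is defined over $K$, and it is the required change of coordinates. $\square$

## 5. General existence results

**5.1 Theorem.** *For a pure formal $K$-group $G$ of type $(a,b)$, the following are equivalent:*

(i) *$G$ is convergent.*

(ii) *$G$ has a Néron model.*

(iii) *$s_n(\rho)=O(p^{bn/a})$ as $n\to\infty$.*

*Moreover, every homomorphism between convergent groups of type $(a,b)$ extends to their Néron models, and hence converges.*

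*Proof.* Conditions (i) and (ii) are equivalent by Proposition 2.2, and the last statement is Corollary 2.3. Since $s_n(\rho)$ is non-decreasing in $n$, Corollary 3.3 shows that (i) implies (iii).

Let us assume (iii). Let $K'/K$ be the finite Galois extension cut out by $\rho\bmod p$, and let $e$ be its ramification index. By Herbrand's theorem, the restriction $\rho'$ of $\rho$ to $K'$ satisfies $s_n(\rho')\le e\,s_n(\rho)$. So Corollary 4.4 applies over $K'$ for large $r$. Hence the module $\mathfrak n'$ attached to $G_{K'}$ spans $\mathrm{Lie}\,G\otimes_KK'$.

Let $f$ be a curve of $G_{K'}$ with $\phi\circ f$ integral. Its conjugates have the same property, because
$$\phi\circ\sigma(f)=\rho(\sigma)\circ\sigma(\phi\circ f).$$
Their sum in $G$ lies in $\mathcal C_1$ and has derivative $\mathrm{Tr}_{K'/K}(df)$. Thus $\mathfrak n$ contains $\mathrm{Tr}_{K'/K}(\mathfrak n')$, and so it has rank $d$. Proposition 2.2 now gives (ii). $\square$

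**5.2 Corollary.** *Let $k$ be algebraically closed. For $h\ge1$, let $\mathcal O_h$ be the maximal order of the central division algebra over $\mathbb Q_p$ with invariant $1/h$. Up to local isomorphism, the one-dimensional analytic groups over $K$ are:*

(i) *the additive group;*

(ii) *for each $h\ge1$, one group for each conjugacy class of continuous homomorphisms $\rho\colon\Gamma\to\mathcal O_h^\times$ with $s_n(\rho)=O(p^{hn})$.*

*Proof.* We use the following standard facts, cf. [Ha]. One-dimensional formal groups over a field are commutative. Over $k$ there is exactly one of each finite height $h$, and its endomorphism ring is $\mathcal O_h$. A formal group over an $\mathbb F_p$-algebra with $[p]=0$ is additive.

In infinite height, we apply the last fact to a model. In finite height, we apply Theorem 5.1. $\square$

For example, let $\chi\colon\Gamma\to\mathbb Z_p^\times$ cut out a $\mathbb Z_p$-extension whose $n$-th break has order of magnitude $p^{2n}$. The twist of $\hat{\mathbb G}_m$ by $\chi$ diverges in every coordinate, while the twist of the constant one-dimensional group of height $2$ converges.

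**5.3 Theorem.** *Let $G$ be a formal torus with $\rho\equiv1\bmod p$, and let*
$$r(G)=\sup_{n\ge1}\frac{s_n(\rho)}{p^{n+1}-p}.$$
*For an integer $r\ge0$, the following are equivalent:*

(i) *$G$ has coordinates in which $\phi=t^r\phi_1$ with $\phi_1$ and $\phi_1^{-1}$ integral. That is, $\phi$ identifies the open unit polydisc with the open polydisc of radius $|t|^r$ in $\hat{\mathbb G}_m^d$.*

(ii) *$r\ge r(G)$.*

*If $r(G)$ is finite, then*
$$\tfrac14\,r(G)\le c_{\max}(G)\le\lceil r(G)\rceil .$$

*Proof.* Here $Q_n=p^n$, so (ii) implies (i) by Corollary 4.4. The converse follows from Proposition 3.2 (ii) with $N=p^n$, together with Lemma 1.1 (ii).

Coordinates as in (i) define an element of $\mathcal C_d$, which factors through $\mathfrak N$. This gives $c_{\max}(G)\le r$. Finally, Corollary 3.3 gives $s_n(\rho)\le2p^{n+1}c_{\max}(G)$, and $p^{n+1}\le2(p^{n+1}-p)$ for $n\ge1$. $\square$

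The upper bound can be attained. Let $p=2$, and let $\rho$ be a quadratic character with break $m$. Then $r(G)=m/2$, and $\lceil r(G)\rceil=(m+1)/2$ is the conductor given by [CY].

**5.4 Example.** *The conductor of a convergent formal torus is not an isogeny invariant.*

*Proof.* Let $p^m>16$. Let $\chi\colon\Gamma\to1+p^{m+1}\mathbb Z_p$ be surjective with breaks $l,lp,lp^2,\dots$, where $l$ is large and prime to $p$. Let $G$ and $G'$ be the isogenous tori with monodromy
$$\rho=\begin{pmatrix}\chi&0\\0&1\end{pmatrix},\qquad\rho'=\begin{pmatrix}\chi&(\chi-1)/p^m\\0&1\end{pmatrix}.$$
Then $1\le r(G)<\infty$ and $s_n(\rho')=s_{n+m}(\rho)$. Hence $r(G')$ is finite and at least $p^mr(G)$. By Theorem 5.3,
$$c(G)\le2\lceil r(G)\rceil\le4\,r(G)<\tfrac14\,r(G')\le c(G').\qquad\square$$

## 6. The base change conductor

Let $G$ again be pure of type $(a,b)$. The following proposition is related in spirit to the work of de Jong [dJ] and to Tsuzuki's minimal slope theorem [Ts].

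**6.1 Proposition.** *Let $\mathfrak G$ be a model of $G$ whose special fiber has finite height. Then the morphism $f\colon\mathfrak G\to\mathfrak N$ is finite and flat. If $\mathfrak G(R^s)$ has no nonzero torsion, then $f$ is an isomorphism.*

*Proof.* Suppose that $k[[X]]/(f)$ has positive dimension. Then there are a finite extension $k'/k$ and a nonzero curve $\gamma$ with coefficients in $k'$ such that $f\circ\gamma\equiv0\bmod t$. Let $\gamma_m=[p^{am}]_{\mathfrak G}\circ\gamma$.

Since $[p^a]_{\mathfrak N}$ is an integral series in $X^q$, we have
$$f\circ\gamma_m=[p^{am}]_{\mathfrak N}\circ f\circ\gamma\equiv0\mod t^{q^m}.$$
Lemma 1.2, applied with $\delta\in tR$, gives $\gamma_m\equiv0\bmod t$ for large $m$. This contradicts the finiteness of $[p]$ on the special fiber.

Thus $f$ is finite. It is flat because its source and target are regular of the same dimension. Its kernel is a finite flat $R$-group scheme, whose generic fiber is étale since $df$ is invertible over $K$. So the degree of $f$ is the order of a finite subgroup of $\mathfrak G(R^s)$. $\square$

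Let $A$ be an abelian $K$-variety whose formal group $G$ is pure. For instance, $A$ may be any ordinary abelian variety. Let $K'/K$ be a finite Galois extension over which $A$ has semi-abelian reduction, with valuation ring $R'$ and ramification index $e$. Let $\mathscr A$ and $\mathscr A'$ be the Néron models of $A$ and $A_{K'}$. Let us recall that
$$c(A)=\tfrac1e\,\mathrm{length}_{R'}\big(\mathrm{Lie}\,\mathscr A'/\mathrm{Lie}\,\mathscr A\otimes_RR'\big).$$
We consider the following condition:

$(*)$ *No point of order $p$ in $A(K^s)$ reduces to the identity of $\mathscr A'$.*

It holds if $A$ has potentially ordinary reduction, and it holds if $A(K^s)[p]=0$.

**6.2 Theorem.** *The variety $A$ admits a separable $K$-isogeny onto one satisfying $(*)$. If $A$ satisfies $(*)$, then the formal group $\hat{\mathscr A}$ is the Néron model of $G$, and*
$$c(A)=c(G)-\tfrac1e\,c(G_{K'})=c(G)-\min_{L/K}\frac{c(G_L)}{e_{L/K}},$$
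*where $L$ runs through the finite separable extensions of $K$. In particular, $\hat{\mathscr A}$ and $c(A)$ depend only on $H$ and $\rho$.*

*Proof.* Suppose that $(*)$ fails. The points violating it, together with $0$, form a nontrivial étale $K$-subgroup of $A$. Dividing by this subgroup preserves $G$. It strictly enlarges $\mathrm{Lie}\,\mathscr A'$, since the induced morphism of formal groups over $R'$ is not injective. All the lattices obtained in this way lie in the Lie algebra of the Néron model of $G_{K'}$. So the process stops after finitely many steps.

Let us now assume $(*)$. By Proposition 6.1, $\hat{\mathscr A}'$ is the Néron model of $G_{K'}$. Let $\mathfrak N=\mathrm{Spf}\,R[[z]]$ be the Néron model of $G$, where $z=(z_1,\dots,z_d)$. The morphism $\mathfrak N\otimes_RR'\to\hat{\mathscr A}'$ defines a point of $\mathscr A'(R'[[z]])$.

The image of this point in $A(K'[[z]])$ is defined over $K[[z]]$. So its restriction to $R'[[z]][1/t]$ is Galois invariant, and it descends to a point
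$$P\in A\big(R[[z]][1/t]\big).$$

By Popescu's theorem [Sw], $R[[z]]$ is a filtered colimit of smooth $R$-algebras. Hence $P$ extends to a point of $\mathscr A(R[[z]])$; cf. also the extension theorems of [Ka]. This point restricts to the unit section at $z=0$. It therefore defines a morphism $\mathfrak N\to\hat{\mathscr A}$, which is inverse to $\hat{\mathscr A}\to\mathfrak N$.

The first formula now follows by taking determinants of $d\phi$ on $\mathrm{Lie}\,\mathscr A$ and on $\mathrm{Lie}\,\mathscr A'$. For the second, we note that $c(G_L)/e_{L/K}$ cannot increase when $L$ is enlarged, since models remain models. It is constant for $L\supseteq K'$ by Proposition 6.1. $\square$

For ordinary $A$ satisfying $(*)$, this can be made explicit. Let $X_*$ be the cocharacter group of $G$. By Proposition 2.2, $d\phi$ identifies $\mathrm{Lie}\,\mathscr A$ with the image of the derivative map
$$\big(X_*\otimes_{\mathbb Z_p}(1+zR^s[[z]])\big)^{\Gamma}\longrightarrow X_*\otimes_{\mathbb Z_p}R^s .$$
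Here $\psi$ is the Verschiebung. Taking determinants in (1) and writing $\mathrm{Ha}$ for the Hasse invariant, we obtain
$$c(A)=c(G)-\frac{v(\mathrm{Ha}(\mathscr A'))}{p-1}.$$
The last term vanishes exactly when $A$ has potentially ordinary reduction, which is the case treated in [CK].
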